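\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bx}{{\mathbf x}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\baselineskip=17pt

\title[Thue and Norm Form Equations with a Parameter]{Thue and Norm Form Equations with a Parameter: The General Case}
\author{Claude}
\date{Autonomous unpublished manuscript}


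\begin{abstract}
We show that a one-parameter family of Thue equations can be solved by an
algorithm, for all large values of the parameter at once, whenever the curve
traced out by the roots of the form has positive genus or at least three points
at infinity. This condition cannot be dropped. For such families, Liouville's
inequality can be improved, away from finitely many curves, by a power of both
the unknowns and the parameter. We extend these results to norm forms in any
number of variables and to families of plane curves. The proofs rely on the
effective form of Vojta's inequality announced in 2026.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

If $F(X,Y)$ is an irreducible integral form of degree at least three, then
$|F(x,y)| \geq 1$ at every non-zero integer point. This is Liouville's
inequality. After Baker \cite{Baker} had shown how to solve the Thue equation
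$F(x,y)=m$, Feldman \cite{Feld} proved that
\begin{equation}
\label{eq:feldman}
|F(x,y)| \geq c \max(|x|,|y|)^{\delta},
\end{equation}
with computable positive constants $c$ and $\delta$ depending on $F$.

Much of the later work on effective irrationality measures has had a further
aim, namely to solve infinitely many Thue equations at the same time. Here the
coefficients of $F$ are polynomials in an integer parameter $t$. One hopes to
show that, for $|t|$ beyond a computable bound, every solution is explained by an
algebraic identity.

Thomas \cite{Thomas1} did this for the simplest cubic forms, using linear forms in
logarithms. Thue's hypergeometric method was applied to other families in
\cite{CV, LPV}, and Voutier \cite{Vout} determined which algebraic numbers
Thue's Fundamentaltheorem can reach. They are roots of sums of two powers of
linear forms. In another direction, Thomas \cite{Thomas2} and Heuberger
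\cite{Heu} studied ``split'' families, in which enough independent units can be
written down. Amoroso, Masser and Zannier \cite{AMZ1, AMZ2} have approached such
families, and certain norm form equations, through theorems on bounded height.

Each of these methods needs the form to have a special shape. A general family
has no good initial approximation, and its units are not given by formulas.

For a single algebraic number, the situation changed in 2026. A preprint of
OpenAI \cite{OAI} gives an effective form of Vojta's conjecture \cite{Vojta1} for
points of bounded degree. A related announcement of Alp\"{o}ge is recorded in
\cite{Mello}. This result contains an effective version of Roth's theorem.

It is well known that Vojta's inequality confines the integer points of a variety
of logarithmic general type to a proper subvariety. That does not settle the
problem for families. The surface $F(t;x,y)=1$ need not be of this type, and its
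integer points can be Zariski dense. With more variables, one must also deal with
every exceptional subvariety that the inequality may produce.

\subsection{The Present Work}

We show that the problem is governed by a curve, the curve $F(t;X,Y)=0$. Suppose
that it satisfies the hypothesis of Siegel's theorem on integral points. Then
(\ref{eq:feldman}) holds uniformly in the family, with $|t|$ included in the
maximum, outside finitely many computable curves. The family can then be solved.
Nothing is assumed about the shape of $F$, its units or its Galois group.

We prove the same for norm forms in any number of variables, under a condition on
the Galois group which is automatic in prime degree. This is a version of
Schmidt's theorem \cite{Schmidt} in which the number field varies.

The idea is to carry differentials from the curve to the varieties on which the
solutions lie. The resulting differential forms either bound the parameter in
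terms of the height that appears in Vojta's inequality, or produce a function of
small height. In the second case we finish with Runge's method (see \cite{Levin}
for its modern form). That step needs a single archimedean place, so we work over
$\bQ$ and the imaginary quadratic fields.

We should be clear about three limitations. First, all the results of Section~2
depend on the theorem of \cite{OAI}. We state the case that we need as
Theorem~\ref{thm:vojta}, following the accounts in \cite{Mello, Skolem}; we have
not checked its proof. A reader who does not accept it should regard our results
as conditional on that statement. Secondly, our constants are computable but are
not explicit, so they do not replace the numerical measures of \cite{Vout}.
Thirdly, we do not classify the families whose curves are rational with one or two
points at infinity. We show only that our conclusions can fail in both cases.

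\subsection{Structure of this paper}

The results are stated in Section~2. Section~3 recalls Vojta's inequality and its
consequences for curves. Section~4 contains the diophantine lemma on which all
three theorems rest. We construct the differential forms that it requires in
Section~5, for families of curves, and in Section~6, for norm forms. Sections~7
to~9 contain the proofs of the theorems and corollaries. Examples are given in
Section~10.

\subsection{Notation}

Throughout, $\bK \subset \bC$ is either $\bQ$ or an imaginary quadratic field,
and $\cO_{\bK}$ is its ring of integers.

Let $C$ be an irreducible curve over $\bC$ with a non-constant function $t$. We
say that $C$ satisfies {\it Siegel's condition} if its smooth projective model
either has positive genus or contains at least three distinct poles of $t$.

We put $V=\{ w \in \bQ^{d} : w_{1}+\cdots+w_{d}=0 \}$, and call a subgroup of the
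symmetric group $S_{d}$ {\it irreducible} if $V$ is an irreducible representation
of it over $\bQ$. Doubly transitive groups are irreducible. So are all transitive
groups when $d$ is prime, since they contain a $d$-cycle.

A {\it polynomial family} is a set of integer points $\{ p(k): k \in \bZ \}$,
where $p$ is a vector of polynomials over $\bQ$. A {\it Pell family} is a set of
integer points $\{ p(\varepsilon^{k}) : k \in \bZ \}$, where $p$ is a vector of
Laurent polynomials over a real quadratic field and $\varepsilon$ is a unit of
that field.

\section{Results}

\begin{thm}
\label{thm:binary}
Let $F(t;X,Y) \in \cO_{\bK}[t][X,Y]$ be a form of degree $d \geq 3$ in $X$ and
$Y$ whose discriminant is not the zero polynomial. Suppose that some component,
over $\bC$, of the curve $F=0$ in $\bA^{1} \times \bP^{1}$ satisfies Siegel's
condition.

Then we can compute $c, \delta>0$ and a non-zero form
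$Z(t;X,Y) \in \cO_{\bK}[t][X,Y]$ such that
\begin{equation}
\label{eq:binary}
|F(t;x,y)| \geq c \max \left( |t|,|x|,|y| \right)^{\delta}
\end{equation}
for all $t,x,y \in \cO_{\bK}$ with $Z(t;x,y) \neq 0$.
\end{thm}

\begin{rem}
If $F$ is absolutely irreducible and its roots are Laurent series in $1/t$, as
they are for the split families, then $t$ has $d$ poles and the hypothesis holds.
\end{rem}

We turn to norm forms. Let $C$ be a smooth, projective, geometrically irreducible
curve over $\bK$ and let $t \in \bK(C)$ have degree $d$. Let $G \subseteq S_{d}$
be the Galois group of the normal closure of $\bC(C)/\bC(t)$. For an unramified
value $t \in \bK$, let $G_{t}$ be the permutation group that the absolute Galois
group of $\bK$ induces on the $d$ points above it.

Let $\alpha_{1},\ldots,\alpha_{n} \in \bK(C)$ be linearly independent over
$\bK(t)$, where $2 \leq n<d$. Let $u_{1},\ldots,u_{d}$ be the conjugates over
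$\bK(t)$ of the linear form $u=\alpha_{1}x_{1}+\cdots+\alpha_{n}x_{n}$. We let
$F(t;\bx) \in \cO_{\bK}[t][\bx]$ be the product $u_{1} \cdots u_{d}$, scaled by an
element of $\bK(t)$ so that it has no non-constant factor in $\bK[t]$.

\begin{thm}
\label{thm:norm}
Suppose that $C$ satisfies Siegel's condition and that $G$ is irreducible. Then we
can compute $t_{0}, \delta>0$ and finitely many curves in
$\bA^{1} \times \bP^{n-1}$ with the following properties.

{\rm (a)} Let $t \in \cO_{\bK}$ and $\bx \in \cO_{\bK}^{n}$ satisfy $|t|>t_{0}$
and $F(t;\bx) \neq 0$. If $G_{t}$ is irreducible and $(t,\bx)$ lies on none of
these curves, then
\begin{equation}
\label{eq:norm}
|F(t;\bx)| \geq \max \left( |t|,|x_{1}|,\ldots,|x_{n}| \right)^{\delta}.
\end{equation}

{\rm (b)} The condition on $G_{t}$ can be omitted if $d$ is prime. It can also be
omitted if $d \geq 2n-1$ and every $n$ of the forms $u_{i}$ are linearly
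independent.
\end{thm}

\begin{rem}
By Hilbert's irreducibility theorem, $G_{t}$ is irreducible outside a thin set.
This condition keeps us away from specialisations with subfields, whose units can
give infinitely many solutions for a single $t$. The independence condition in
(b) holds when $\alpha_{j}=\alpha^{j-1}$ for a generator $\alpha$ of
$\bK(C)/\bK(t)$.
\end{rem}

For equations, we can add arbitrary terms of lower degree to a binary form.

\begin{thm}
\label{thm:curves}
Let $f(t,x,y) \in \cO_{\bK}[t,x,y]$ be irreducible over the algebraic closure of
$\bK(t)$. Suppose that its part of highest degree in $x$ and $y$ is a form $F$ as
in Theorem~$\ref{thm:binary}$. Then we can compute $t_{0}$ and finitely many curves
in $\bA^{3}$ which contain all solutions of $f(t,x,y)=0$ in $\cO_{\bK}$ with
$|t|>t_{0}$.
\end{thm}

Our two corollaries solve the corresponding families of equations. In both, we
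take $\bK=\bQ$.

\begin{cor}
\label{cor:thue}
Let $F$ be as in Theorem~$\ref{thm:binary}$ and let $m(t) \in \bZ[t]$ be non-zero.
We can compute $t_{0}$ and finitely many polynomial and Pell families whose
members with $|t|>t_{0}$ are precisely the integer solutions of
$$
F(t;x,y)=m(t), \qquad |t|>t_{0}.
$$
\end{cor}

\begin{cor}
\label{cor:norm}
Let $F$ be as in Theorem~$\ref{thm:norm}$, suppose that one of the two conditions
in part~{\rm (b)} holds, and let $m$ be a non-zero integer. Then the conclusion of
Corollary~$\ref{cor:thue}$ holds for the equation $F(t;\bx)=m$.

In particular, it holds for every norm form of prime degree $d$ in fewer than $d$
variables whose curve $C$ satisfies Siegel's condition.
\end{cor}

\section{Vojta's Inequality}

We use the standard properties of heights and Weil functions \cite[Chapter~2]{BG}.
Let $E$ be an effective divisor on a smooth projective variety $X$ over $\bK$. For
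$P \in X(\bK)$ outside $E$, we write
$$
h_{E}(P)=m(E,P)+N(E,P),
$$
where $m$ is the contribution of the one archimedean place and $N$ that of the
finite places. We choose the Weil functions to be non-negative, and heights for
ample divisors to be at least $1$. We write $K_{X}$ for a canonical divisor.

Resolutions of singularities, spaces of sections and the bounded errors in the
formal properties of heights can all be computed from the equations of the objects
involved. Where we assert that a multiple of some divisor has a section, one is
found by trying the multiples in turn. Thus all implied constants below are
computable.

\begin{thm}[OpenAI {\cite[Theorem~A]{OAI}}]
\label{thm:vojta}
Let $X$ be a smooth, projective, geometrically irreducible variety over $\bK$. Let
$D$ be a reduced divisor with simple normal crossings, $A$ an ample divisor and
$\epsilon$ a positive rational number. Then one can compute a proper closed subset
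$Z \subset X$ and a constant $c$ such that
$$
h_{K_{X}+D}(P) \leq N(D,P)+\epsilon h_{A}(P)+c
$$
for all $P \in X(\bK)$ outside $Z$ and $D$.
\end{thm}

The full theorem allows points of bounded degree and truncates the counting
function. We need neither refinement.

When $X$ is a curve and $K_{X}+D$ has positive degree, Theorem~\ref{thm:vojta}
bounds the height of any point at which $N(D,P)$ is bounded. We refer to this as
the effective Siegel theorem. It has the following familiar consequence.

\begin{lem}
\label{lem:curve-points}
The integer points of an affine curve over $\bQ$ form the union of a finite set
and finitely many polynomial and Pell families, all of which can be computed.
\end{lem}

\begin{proof}
After setting aside the singular points, we may assume that the curve is
geometrically irreducible and pass to its normalisation. A regular function on the
normalisation is integral over the coordinate ring, so its values at integer points
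have bounded denominators. If the genus is positive or there are at least three
points at infinity, we apply the effective Siegel theorem.

Otherwise the normalisation is either the affine line or a conic
$a^{2}-\Delta b^{2}=e$, with $\Delta$ and $e$ non-zero integers. After scaling the
coordinates, our points are the integer points of this line or conic which lie in
certain residue classes. On the line, each class gives a polynomial family. On the
conic, the points are bounded unless $\Delta$ is positive and not a square. In that
case, the numbers $a+b\sqrt{\Delta}$ fall into finitely many computable orbits
under a unit of norm $1$ which preserves the residue classes. Regular functions on
the conic are Laurent polynomials in $a+b\sqrt{\Delta}$, so each orbit gives a Pell
family.
\end{proof}

\section{A Diophantine Lemma}

In this section, $X$ is a smooth, projective, geometrically irreducible variety
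over $\bK$ and $t:X \rightarrow \bP^{1}$ is a non-constant morphism. We let $B$ be
the reduced fibre over $\infty$, let $D \geq B$ be a reduced divisor with simple
normal crossings and put $L=K_{X}+D$.

A component of $D$ is {\it horizontal} if $t$ is non-constant on it. Let $D_{0}$ be
the sum of the components of $D$ which lie over finite values of $t$. A non-zero
rational section of a positive multiple of $L$, defined over $\bK$, is
{\it admissible} if it has no poles outside $D_{0}$.

\begin{lem}
\label{lem:key}
Suppose that $L$ is big on the geometric components of the generic fibre of $t$,
and that one of the following holds.

{\rm (a)} Some admissible section vanishes along every component of $B$.

{\rm (b)} $X$ is a surface, and there are two admissible sections of the same
multiple of $L$ whose ratio $\psi$ restricts to a non-constant function on a
horizontal geometric component $\Gamma$ of $D$.

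Let $A$ be ample. Then
$$
h_{A}(P) \ll 1+N(D,P)
$$
for all $P \in X(\bK)$ with $t(P) \in \cO_{\bK}$ outside a computable proper
closed subset.
\end{lem}

\begin{proof}
We enlarge the exceptional subset as needed without comment. Since $\cO_{\bK}$ is
discrete, removing finitely many fibres lets us assume that $|t|=|t(P)|$ is large.
Then $h(t)=\log|t|$. Put
$$
\Theta = 1+\max(0,h_{L}(P))+N(D,P).
$$
We will show that
\begin{equation}
\label{eq:theta}
h_{A}(P) \ll \Theta.
\end{equation}
The lemma then follows from Theorem~\ref{thm:vojta}, with $\epsilon$ chosen small
in terms of the constant in (\ref{eq:theta}).

For some $a \geq 1$, the divisor $aL-A$ has a non-zero section on the generic
fibre. Hence $aL-A+a't^{*}(\infty)$ has a non-zero section on $X$ for some $a'$,
and so
\begin{equation}
\label{eq:fibre}
h_{A}(P) \ll \Theta+\log|t|.
\end{equation}

As $|t|$ is large, $P$ stays away from $D_{0}$ at the archimedean place. So
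$m(D_{0},P) \ll 1$ and $h_{D_{0}}(P) \ll \Theta$. The sections in (a) or (b) are
regular sections of $M=bL+b'D_{0}$ for some positive integers $b$ and $b'$, and we
have $\max(0,h_{M}(P)) \ll \Theta$.

In case~(a), $M-B$ has a non-zero section and $t^{*}(\infty)$ is at most a multiple
of $B$. Therefore $\log|t| \ll \Theta$, and (\ref{eq:theta}) follows from
(\ref{eq:fibre}).

In case~(b), $\psi$ is a ratio of two sections of $M$. Writing $\psi$ also for its
value at $P$, we obtain
\begin{equation}
\label{eq:psi}
h(\psi) \ll \Theta.
\end{equation}
Blow up $X$ until $\psi$ becomes a morphism, and let $E$ be the sum of the
conjugates over $\bK$ of the strict transform of $\Gamma$. Since
$E \cdot \psi^{*}(\infty)>0$, the effective divisor $E+a\psi^{*}(\infty)$ has
positive self-intersection for large $a$, and so is big. Also,
$N(E,P) \leq N(D,P)+O(1)$. With (\ref{eq:psi}), this gives
\begin{equation}
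\label{eq:runge}
h_{A}(P) \ll \Theta+m(E,P).
\end{equation}

It remains to see that $\log|t|$ and $m(E,P)$ cannot both be large. Let
$$
R(T,S)=r_{k}(S)T^{k}+\cdots+r_{0}(S) \in \bK[T,S], \qquad r_{k} \neq 0,
$$
be a relation between $t$ and $\psi$ on $E$, of degree $l$ in $S$. We may assume
that $\psi$ is finite at $P$ and that $r_{k}(\psi) \neq 0$. By (\ref{eq:psi}) and
Liouville's inequality, there is a constant $c_{1}$ such that
$$
|r_{k}(\psi)| \geq e^{-c_{1}\Theta}
\hspace{3.0mm} \mbox{and} \hspace{3.0mm}
2\sum_{j<k}|r_{j}(\psi)| \leq e^{c_{1}\Theta}.
$$

If $\log|t| \leq 2c_{1}\Theta$, then (\ref{eq:theta}) follows from
(\ref{eq:fibre}). If not, then $|R(t,\psi)| \geq |r_{k}(\psi)||t|^{k}/2$. In
particular, $R(t,\psi)$ is not identically zero on the surface, and $E$ is part of
the pull-back of the curve $R=0$ in $\bP^{1} \times \bP^{1}$. Hence
$$
m(E,P) \leq \log \frac{|t|^{k}\max(1,|\psi|)^{l}}{|R(t,\psi)|}+O(1) \ll \Theta,
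$$
and (\ref{eq:theta}) follows from (\ref{eq:runge}).
\end{proof}

\section{Differential Forms on a Family of Curves}

We keep the notation of Section~4, and assume in this section that $X$ is a surface
and that the generic fibre of $t$ is geometrically irreducible. All the fibres are
then connected. Cohomology is taken over $\bC$.

Our first lemma is a vanishing statement of the kind found in \cite{Ram}.

\begin{lem}
\label{lem:vanish}
We have $H^{1}(X,K_{X}+B)=0$.
\end{lem}

\begin{proof}
By Serre duality, we must show that $H^{1}(X,-B)=0$. Since $B$ is reduced and
connected, this group is the kernel of $H^{1}(\cO_{X}) \rightarrow H^{1}(\cO_{B})$.
By Hodge theory, it is enough to show that a holomorphic $1$-form on $X$ is zero if
its restriction to each component of $B$ is zero.

Let $J$ be the Albanese variety of $X$ and let $J_{0}$ be the sum of the images of
the Jacobians of the components of $B$. Such a form corresponds to an invariant form
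on $J$ which vanishes on $J_{0}$. The map $X \rightarrow J/J_{0}$ contracts $B$, so
the pull-back of an ample divisor has degree zero on every fibre of $t$. The map
therefore contracts all the fibres and factors through $\bP^{1}$. Hence it is
constant. So $J_{0}=J$ and the form is zero.
\end{proof}

\begin{lem}
\label{lem:surface}
If some horizontal geometric component $\Gamma$ of $D$ satisfies Siegel's
condition, then either {\rm (a)} or {\rm (b)} of Lemma~$\ref{lem:key}$ holds.
\end{lem}

\begin{proof}
Let $g$ be the genus of $\Gamma$ and let $r=\Gamma \cdot B$ be the number of poles
of $t$ on it. Put $M=K_{X}+B+\Gamma$.

To prove (b), it suffices to find two sections of a multiple $bM$, over $\bC$, whose
restrictions to $\Gamma$ are linearly independent. For $L-M$ is effective and does
not contain $\Gamma$, so the restriction map from $H^{0}(X,bL)$ to $\Gamma$ then has
rank at least two. Two members of any basis defined over $\bK$ will therefore have
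independent restrictions.

By adjunction and Lemma~\ref{lem:vanish}, the restriction map
$$
H^{0}(X,M) \longrightarrow H^{0}(\Gamma,K_{\Gamma}+B|_{\Gamma})
$$
is surjective. Its target has dimension $g+r-1$, so (b) holds if $g+r \geq 3$.

Under Siegel's condition, the only case left is $g=r=1$. Let $Q$ be the pole of $t$
on $\Gamma$. If $H^{0}(X,K_{X}+\Gamma) \neq 0$, then $L-B$ has a non-zero section
over $\bC$, and hence one over $\bK$. So (a) holds.

Otherwise $H^{2}(X,-\Gamma)=0$ by duality. Then
$H^{1}(\cO_{X}) \rightarrow H^{1}(\cO_{\Gamma})$ is surjective, and so is
$\Pic^{0}(X) \rightarrow \Pic^{0}(\Gamma)$. By Lemma~\ref{lem:vanish} and
semicontinuity, the classes $\tau \in \Pic^{0}(X)$ with $H^{1}(X,K_{X}+B+\tau)=0$
and $\tau|_{\Gamma} \neq 0$ form a non-empty Zariski open set. It contains a class
$\tau$ of some finite order $b$.

Now $(M+\tau)|_{\Gamma}$ is the class of a point $Q' \neq Q$, and its section lifts
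to $X$. The section of $M|_{\Gamma}$, which vanishes at $Q$, also lifts. The $b$-th
powers of these lifts are sections of $bM$ which cut out $bQ'$ and $bQ$ on $\Gamma$.
So (b) holds.
\end{proof}

\section{Differential Forms Attached to a Norm Form}

We now use the notation and hypotheses of Theorem~\ref{thm:norm}. Let $g$ be the
genus of $C$ and $r$ the number of poles of $t$. For a function $b$ on $C$, we write
$b_{1},\ldots,b_{d}$ for its conjugates, numbered as the $u_{i}$ are, and $\Tr(b)$
for their sum.

We define three spaces $\cB_{0} \subseteq \cB_{1} \subseteq \cB$ of functions
$b \in \bK(C)$. In each case $b\,dt$ must be regular wherever $t$ is finite. At a
pole of $t$ of order $e$, we allow $b\,dt$ a pole of order at most $0$, $1$ or $e$
respectively. Thus $\dim \cB_{0}=g$ and $\dim \cB_{1}=g+r-1$.

\begin{lem}
\label{lem:spaces}
{\rm (a)} At each pole of $t$, the function $b$ vanishes if $b \in \cB$, the
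function $tb$ is regular if $b \in \cB_{1}$, and $tb$ vanishes if $b \in \cB_{0}$.

{\rm (b)} The $\bK(t)$-span of $\cB$ is the space of functions of trace zero.

{\rm (c)} If $b \in \bC(C)$ is non-zero with $\Tr(b)=0$, and $w \in V$ is non-zero,
then $\sum w_{i}b_{i} \neq 0$.
\end{lem}

\begin{proof}
(a) This holds because $dt$ has a pole of order $e+1$.

(b) The trace splits $t_{*}\omega_{C}$ as the sum of $\omega_{\bP^{1}}=\cO(-2)$ and
its kernel $\bigoplus \cO(a_{i})$. Both $H^{1}(\omega_{C})$ and $H^{1}(\cO(-2))$
have dimension one, so $a_{i} \geq -1$ for each $i$. Now $\cB\,dt$ is the space of
sections of $t_{*}\omega_{C} \otimes \cO(1)$. These sections lie in
$\bigoplus \cO(a_{i}+1)$ and generate it.

(c) The vectors $w \in V$ with $\sum w_{i}b_{i}=0$ form a $G$-stable subspace. If it
were non-zero, it would be $V$. All the $b_{i}$ would then be equal, and hence zero.
\end{proof}

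Let $U$ be the complement of $F=0$ in $\bA^{1} \times \bP^{n-1}$. For $b \in \cB$,
put
$$
\beta(b) = \Tr \left( b\,\frac{du}{u} \right) = \sum_{i=1}^{d} b_{i}\frac{du_{i}}{u_{i}},
$$
where the differentials are taken with $t$ held fixed. Since $\Tr(b)=0$, this is
unchanged when $u$ is divided by a coordinate $x_{j}$. So it is a relative $1$-form
on $U$ over $\bA^{1}$, defined over $\bK$.

\begin{lem}
\label{lem:regular}
The form $\beta(b)$ is regular on $U$.
\end{lem}

\begin{proof}
Let $R$ be the local ring of a complex point of $\bA^{1}$ and let $R'$ be its
integral closure in $\bC(C)$. As $R'$ is a principal ideal domain, the $\alpha_{j}$
generate a fractional ideal $\gamma R'$. Put $v=u/\gamma$, so that $dv/v=du/u$.

The coefficients of $v$ lie in $R'$ and have no common zero. Hence $\Norm(v)$ is a
primitive form over $R$, and it differs from $F$ by a unit of $R$. It follows that
$1/v$ lies in $R'[\bx,1/F]$. Finally, $b\,dt$ is regular above our point, which
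means that $b$ lies in the inverse different. So $\Tr(bR') \subseteq R$, and the
lemma follows.
\end{proof}

For the rest of this section, $W \subseteq \bA^{1} \times \bP^{n-1}$ is a closed,
geometrically irreducible subvariety over $\bK$ of dimension $s+1 \geq 2$, which
meets $U$ and on which $t$ is not constant. Let $X$ be a resolution of its closure in
$\bP^{1} \times \bP^{n-1}$, chosen so that the reduced inverse image $D$ of
$\{F=0\} \cup \{t=\infty\}$ has simple normal crossings.

\begin{lem}
\label{lem:forms}
Either {\rm (a)} or {\rm (b)} of Lemma~$\ref{lem:key}$ holds for $X$ and $D$.
\end{lem}

\begin{proof}
Let $X'$ be the normalisation of $X_{\bC}$ in a field generated by $\bC(X)$ and all
the conjugates of $\bC(C)$. The $b_{i}$ and the ratios $u_{i}/u_{1}$ are functions
on $X'$.

We first calculate some residues. The generic fibre of $W$ is projective and has
positive dimension, so it meets $F=0$. Hence $D$ has a horizontal geometric component
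$\Gamma$. Let $\Gamma'$ be a prime divisor of $X'$ above it, with local equation $z$.
Some of the $u_{i}$ vanish on $\Gamma'$, but not all, because they span the space of
linear forms in $\bx$. So the orders of the $u_{i}/u_{1}$ along $\Gamma'$ are not all
equal. Subtracting their mean, we obtain a non-zero $w \in V$ such that
\begin{equation}
\label{eq:residue}
dt \wedge \beta(b) - \left( \sum_{i=1}^{d} w_{i}b_{i} \right) dt \wedge \frac{dz}{z}
\end{equation}
is regular along $\Gamma'$.

Since $t$ is not constant on $\Gamma'$, the form $dt \wedge dz$ does not vanish
there, and non-zero algebraic functions of $t$ have order zero there. By
Lemma~\ref{lem:spaces}(c), therefore, $dt \wedge \beta(b) \neq 0$ on $X$ for every
non-zero $b \in \cB$.

Now take any non-zero $b^{(1)} \in \cB_{1}$. The ratios $u_{i}/u_{1}$ embed the
geometric generic fibre of $U$ in a torus. So, by Lemma~\ref{lem:spaces}(b), the
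forms $\beta(b)$ span the differentials of $\bK(W)$ over $\bK(t)$. We can therefore
choose $b^{(2)},\ldots,b^{(s)} \in \cB$ such that
$$
\Omega = dt \wedge \beta(b^{(1)}) \wedge \cdots \wedge \beta(b^{(s)})
$$
is non-zero on $X$. We regard it as a rational section of $L=K_{X}+D$. By
Lemma~\ref{lem:regular}, it has no poles outside $D$.

Along a component $E$ of $D$, the order of this section is $\ord_{E}(\Omega)+1$. On
passing to a prime divisor $E'$ of $X'$ above $E$, this quantity is multiplied by the
ramification index. It is non-negative for any wedge product of $s+1$ logarithmic
differentials. But $\Omega$ is a sum of the terms
$$
t\,b^{(1)}_{i_{1}} \cdots b^{(s)}_{i_{s}} \;
\frac{dt}{t} \wedge d\log\frac{u_{i_{1}}}{u_{1}} \wedge \cdots \wedge d\log\frac{u_{i_{s}}}{u_{1}}.
$$
If $E$ is horizontal, the coefficients here have order zero along $E'$. If $E$ lies
in $B$, then by Lemma~\ref{lem:spaces}(a) their orders are non-negative, and are
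positive if $s \geq 2$ or $b^{(1)} \in \cB_{0}$. So $\Omega$ is admissible, and (a)
holds whenever $s \geq 2$ or $g \geq 1$.

If $s=1$ and $g=0$, then $r \geq 3$ and there are linearly independent
$b, b' \in \cB_{1}$. We have just seen that $dt \wedge \beta(b)$ and
$dt \wedge \beta(b')$ are admissible. By (\ref{eq:residue}), their ratio restricts to
$\sum w_{i}b_{i}/\sum w_{i}b_{i}'$ on $\Gamma'$. If this were a constant $\lambda$,
then $b-\lambda b'$ would contradict Lemma~\ref{lem:spaces}(c). So (b) holds.
\end{proof}

Next we consider the other hypothesis of Lemma~\ref{lem:key}.

\begin{lem}
\label{lem:big}
At least one of the following holds, and we can find one that does.

{\rm (i)} $L$ is big on the geometric components of the generic fibre of $X$.

{\rm (ii)} The points of $W(\bK)$ at which $G_{t}$ is irreducible lie in a computable
proper closed subset of $W$.

If $d \geq 2n-1$ and every $n$ of the $u_{i}$ are linearly independent, then
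{\rm (i)} holds.
\end{lem}

\begin{proof}
The map $(u_{1}:\cdots:u_{d})$ identifies each geometric component of the generic
fibre of $W \cap U$ with a closed subvariety of $\bT=\bG_{m}^{d}/\bG_{m}$. These
components are conjugate, and their stabilisers in $\bT$ can be computed. A closed
subvariety of a torus with finite stabiliser is of logarithmic general type (Iitaka
\cite{Iitaka}; see also \cite[Section~5]{Vojta2}). So (i) holds if the stabilisers
are finite.

Suppose that they are infinite. Each component is then invariant under a subtorus of
positive dimension, and this remains true when it is spread out over a finite cover
of an open part of the $t$-line. So, apart from finitely many computable values of
$t$, every geometric component of the fibre of $W \cap U$ over $t$ has infinite
stabiliser. We also discard the finitely many $t$ over which $C$ ramifies or the above
embedding in $\bT$ fails to specialise.

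Let $P \in (W \cap U)(\bK)$ lie over a remaining value, and suppose that the map
$W \rightarrow \bA^{1}$ is smooth at $P$. Just one geometric component of the fibre
passes through $P$, so this component is defined over $\bK$. It lies in the form of
$\bT$ over $\bK$ whose space of rational cocharacters is $V$, with Galois action
given by $G_{t}$. The identity component of its stabiliser is a non-trivial subtorus
over $\bK$, and is proper because $n<d$. So $G_{t}$ is not irreducible. This proves
(ii).

Finally, an infinite stabiliser gives a curve $z \mapsto (c_{i}z^{w_{i}})$ in the
linear space parametrised by $(u_{1},\ldots,u_{d})$, where the $c_{i}$ are non-zero
and the integers $w_{i}$ are not all equal. The coefficient of each power of $z$ is
then a vector in that space. One of these vectors is non-zero and has at least $d/2$
zero coordinates. If $d \geq 2n-1$, this makes some $n$ of the $u_{i}$ linearly
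dependent.
\end{proof}

Our last lemma will deal with the case of prime degree.

\begin{lem}
\label{lem:transitive}
The group $G_{t}$ is transitive for all $t \in \cO_{\bK}$ outside a computable finite
set.
\end{lem}

\begin{proof}
For $0<k<d$, let $C_{k}$ be the smooth projective curve over $\bK$, possibly
disconnected, whose points above an unramified value of $t$ are the $k$-element
subsets of the fibre of $C$. If $G_{t}$ is not transitive, then $t$ lifts to a
$\bK$-point of some $C_{k}$. By the effective Siegel theorem, it is enough to show
that each geometric component of $C_{k}$ satisfies Siegel's condition.

Such a component is the quotient of the Galois closure of $C_{\bC}$ by the stabiliser
in $G$ of a $k$-element set $I$. For $b \in \cB_{1} \otimes \bC$, the differential
$\sum_{i \in I} b_{i}\,dt$ descends to it. Its poles are at most simple and lie over
$\infty$, and there are none if $b \in \cB_{0}$. By Lemma~\ref{lem:spaces}(c), it is
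non-zero when $b$ is. So if $g \geq 1$, the component has positive genus. If $g=0$
and $r \geq 3$, it carries two independent differentials of this kind, and so has
either positive genus or three poles of $t$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:binary} and \ref{thm:curves}}

We begin with an observation that we will also use in the next section. Let
$F \in \cO_{\bK}[t][\bx]$ be a form of degree $d$ in $n$ variables. Let $X$ be a
resolution of a subvariety of $\bP^{1} \times \bP^{n-1}$ not contained in
$\{F=0\} \cup \{t=\infty\}$, and let $D$ be the reduced inverse image of this set.
Suppose that $P \in X(\bK)$ lies over $(t,\bx)$, where $t$ and $\bx$ are integral and
$F(t;\bx) \neq 0$. The divisor $t=\infty$ contributes nothing at the finite places,
so
$$
N(D,P) \leq \log|F(t;\bx)|+O(1).
$$
Also, $F(t;\bx)$ is divisible by the $d$-th power of the ideal generated by the
$x_{j}$. Hence $\log \max|x_{j}|$ exceeds the projective height of $\bx$ by at most
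$d^{-1}\log|F(t;\bx)|$. So the conclusion of Lemma~\ref{lem:key} at $P$ implies that
\begin{equation}
\label{eq:translate}
\log \max \left( |t|,|x_{1}|,\ldots,|x_{n}| \right) \ll 1+\log|F(t;\bx)|.
\end{equation}

For Theorem~\ref{thm:binary}, we obtain $X$ by blowing up $\bP^{1} \times \bP^{1}$
until $D$ has simple normal crossings. The generic fibre is $\bP^{1}$, on which $L$
has degree $d-2>0$. By hypothesis, a horizontal component of $D$ satisfies Siegel's
condition. Lemmas~\ref{lem:surface} and \ref{lem:key} give (\ref{eq:translate}), and
hence (\ref{eq:binary}), outside a computable proper closed subset of
$\bP^{1} \times \bP^{1}$. We take for $Z$ a non-zero multiple of $F$ which vanishes
on the part of this subset where $t$ is finite.

For Theorem~\ref{thm:curves}, we may remove from $f$ any factor in $\bK[t]$, since
this affects only finitely many values of $t$. The surface $f=0$ is then
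geometrically irreducible, as is its generic fibre. Let $X$ be a resolution of its
closure in $\bP^{1} \times \bP^{2}$ for which the reduced inverse image $D$ of the
complement of $\bA^{3}$ has simple normal crossings.

The generic fibre meets the line at infinity transversally in the $d \geq 3$ roots
of $F$. So $L$ has positive degree on it, and the horizontal components of $D$ are
birational to those of the curve $F=0$. Thus Lemmas~\ref{lem:surface} and
\ref{lem:key} apply. At an integer point, $N(D,P)$ is bounded. Therefore the integer
points outside a computable proper closed subset have bounded height, and we exclude
them by increasing $t_{0}$.

\section{Proof of Theorem~\ref{thm:norm}}

We keep a finite list of closed $\bK$-irreducible subsets of
$\bA^{1} \times \bP^{n-1}$ which contain all the points not yet dealt with. At first
the list consists of the whole space. We treat a member $W$ of the list by the first
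of the following rules that applies.

$\bullet$ If $W$ lies in $F=0$, we discard it.

$\bullet$ If $t$ takes finitely many values on $W$, we increase $t_{0}$ and discard
it.

$\bullet$ If $W$ is a curve, we move it to the collection of exceptional curves.

$\bullet$ If $W$ is not geometrically irreducible, then its $\bK$-points lie in the
intersection of its geometric components. We replace $W$ by the components of this
intersection.

$\bullet$ Otherwise, we construct $X$ and $D$ as in Section~6 and apply
Lemma~\ref{lem:big}. In case~(i), Lemmas~\ref{lem:forms} and \ref{lem:key} give
(\ref{eq:translate}) outside a computable proper closed subset of $W$, in which we
include the locus where $X \rightarrow W$ is not an isomorphism. In case~(ii), all
the points with $G_{t}$ irreducible lie in such a subset. In both cases, we replace
$W$ by the components of this subset.

Each replacement lowers the dimension, so the process stops. We are left with finitely
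many curves, and (\ref{eq:translate}) holds with a single constant at every other
point under consideration. Decreasing $\delta$ and increasing $t_{0}$ to absorb the
additive constant, we obtain (\ref{eq:norm}). This proves part~(a).

If $d$ is prime, then $G_{t}$ is irreducible for all large $|t|$, by
Lemma~\ref{lem:transitive}. Under the second condition in part~(b), we can always use
case~(i) of Lemma~\ref{lem:big}, so the condition on $G_{t}$ is never needed. This
proves part~(b).

\section{Proofs of Corollaries~\ref{cor:thue} and \ref{cor:norm}}

For Corollary~\ref{cor:thue}, note that $F(t;X,Y)=m(t)T^{d}$ defines a smooth
projective plane curve over $\bQ(t)$, since $F$ has distinct roots and $m \neq 0$.
So $F-m$ is irreducible over the algebraic closure of $\bQ(t)$. By
Theorem~\ref{thm:curves}, the solutions with $|t|>t_{0}$ lie on finitely many
computable curves. We intersect these with the surface $F=m$ and apply
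Lemma~\ref{lem:curve-points}. Increasing $t_{0}$ removes the finite set that arises.

For Corollary~\ref{cor:norm}, we increase $t_{0}$ until $t_{0}^{\delta}>|m|$. By
Theorem~\ref{thm:norm}, every solution with $|t|>t_{0}$ then lies over one of the
exceptional curves. The map from $\{F=m\} \subset \bA^{n+1}$ to
$\bA^{1} \times \bP^{n-1}$ has finite fibres, so the solutions lie on finitely many
computable affine curves. We conclude as before. For the last statement, $G$ is
transitive because $C$ is geometrically irreducible, and so it is irreducible when
$d$ is prime.

\section{Examples}

The first two examples show that Siegel's condition cannot be omitted from
Theorem~\ref{thm:binary} or Corollary~\ref{cor:thue}. In each, there are infinitely
many $y$ for which $F(t;x,y)=1$ has infinitely many integer solutions $(t,x)$. The
solutions therefore lie on no finite union of curves.

\subsection{Genus zero and one pole}

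Let $p \in \bZ[X]$ be monic of degree $d \geq 3$ and put
$$
F(t;X,Y)=Y^{d}p(X/Y)-tY^{d}.
$$
Its curve is $t=p(\xi)$. If $y>1$ is prime to $d$, then Hensel's lemma gives a
residue class $x$ modulo $y^{d}$, with $x \equiv 1 \bmod y$, on which
$y^{d}p(x/y) \equiv 1 \bmod y^{d}$. Each $x$ in this class gives a solution.

\subsection{Genus zero and two poles}

Put
$$
F(t;X,Y)=(X^{2}-tY^{2})^{2}-2X^{2}Y^{2}+4XY^{3}.
$$
Its curve is the conic $\eta^{2}=2\xi^{2}-4\xi$, with $t=\xi^{2}-\eta$. Writing
$q=x^{2}-ty^{2}$, the equation $F=1$ becomes
$$
q^{2}-2y^{2}(x-y)^{2}=1-2y^{4}.
$$
If $a^{2}-2y^{2}b^{2}=1$, then $q=a-2by^{3}$ and $x=b+(1-a)y$ satisfy it. If also
$a \equiv b \equiv 1 \bmod y^{2}$, then $t=(x^{2}-q)/y^{2}$ is an integer.

For each $y=3^{j}$ with $j \geq 1$, there is a unit $a+by\sqrt{2}$ of norm $1$ with
$a \equiv 1 \bmod y^{2}$ and $3 \nmid b$. Indeed, $-17+12\sqrt{2}$ serves for $y=3$,
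and cubing takes us from $y$ to $3y$. In the $k$-th power of this unit, $a$ and $b$
are replaced by numbers congruent to $1$ and $kb$ modulo $y^{2}$. So every $k$ with
$kb \equiv 1 \bmod y^{2}$ gives a solution.

\subsection{A Pell family}

Pell families do occur in Corollary~\ref{cor:thue}. The curve of
$$
F(t;X,Y)=X^{3}-(2t^{2}+1)XY^{2}+Y^{3}
$$
is birational to $\eta^{2}=2\xi(\xi^{3}-\xi+1)$, which has genus one, and
$F(t;x,1)=1$ whenever $x^{2}-2t^{2}=1$.

\end{document}
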